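\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,xspace}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\WPS}{\textsc{WPS}\xspace}
\newcommand{\WPSh}{\textsc{WPS}-h\xspace}
\newcommand{\ESh}{\textsc{ES}-h\xspace}
\newcommand{\PS}{\textsc{Parity}\xspace}
\newcommand{\Lv}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tight Bounds on Coordination in Non-Cooperative\\ Joint Replenishment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the joint replenishment game, in which retailers choose power-of-two
replenishment intervals selfishly and a preannounced rule divides the major setup cost.
Luo and Wang (2025) showed that sharing each order in proportion to holding costs has
price of stability (PoS) at most $1.25$, and that no weighted proportional rule can go
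below $1.05$ when minor setup costs are private.
We close this gap: the answer is $(3e-1)/(3e-2)\approx1.1625$.
Our lower bound covers all cross-monotone rules that do not see the minor setup costs.
Our upper bound covers all nondecreasing submodular major setup costs, under an
egalitarian rule that reduces to proportional sharing when the major setup cost is constant.
We then show that, for a constant major setup cost, one can do much better with less
information if retailers may be charged for orders they skip.
We give a budget-balanced rule with nonnegative payments that uses no retailer's cost
parameters and has PoS at most $1+\frac43 2^{-n}$ for $n$ retailers.
Every rule that uses no such parameters has PoS at least $1+\frac16 2^{-n}$.

\keywords{Joint replenishment \and Non-cooperative game \and Cost allocation \and
Price of stability \and Submodular setup cost}
\end{abstract}

\section{Introduction}

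In the joint replenishment problem (JRP), several retailers with constant demand rates
restock from a common supplier.
Ordering often keeps holding costs low, but each order carries a minor setup cost for
every retailer in it and a major setup cost that they can share.
The major setup cost is a constant in the \emph{first-order interaction} model, and
more generally a nondecreasing submodular function of the ordering group.
In both models, \emph{power-of-two} (POT) policies are known to come within a few
percent of the optimal long-run average cost \citep{roundy,jackson,fqz}.

How the retailers should divide this cost was first studied as a cooperative game.
\citet{anily} prove that the core is nonempty under first-order interaction, and
\citet{zhang} and \citet{hzz} treat submodular setup costs.
\citet{hswz} propose a non-cooperative model.
A rule for dividing the major setup cost is announced, and each retailer then picks its
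own POT interval.
They prove that equal division admits a payoff dominant Nash equilibrium.
However, its price of stability (PoS), the worst-case ratio of the cost of the best
equilibrium to the optimal cost, grows with the number of retailers.

\citet{luo} extend the existence result to all \textsc{Weighted Proportional Sharing}
(\WPS) rules and ask what can be achieved when the designer lacks some cost parameters.
With full information, a suitable \WPS rule has PoS~$1$.
Their main rule, \WPSh, weights retailers by their holding costs and ignores the minor
setup costs.
They bound its PoS by $1.25$, against a lower bound of $1.05$ for \WPS rules that ignore
the minor setup costs \citep[Theorem~3 and Proposition~4]{luo}.
When holding costs are private too, the best PoS of a \WPS rule is of order
$\sqrt{\log\gamma_d}$, where $\gamma_d$ is the ratio of the largest to the smallest
holding cost rate \citep[Corollary~1 and Proposition~6]{luo}.
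To our knowledge these are the best bounds known.
They leave open the right constant, the case of submodular setup costs (which Luo and
Wang propose for future work), and the power of rules outside the \WPS class.

\subsection{Our Contributions}

We settle the first two issues and determine, up to a constant factor, the smallest
efficiency loss of a rule that uses no private information.
Sections~\ref{sec:cm}, \ref{sec:tight} and~\ref{sec:free} each answer one question.

\begin{quote}
\textbf{\emph{Question 1: Which rules retain a payoff dominant equilibrium when the major
setup cost is submodular?}}
\end{quote}

It is enough that the rule be \emph{cross-monotone}, meaning that a retailer's share of
an order never rises when others join it (Theorem~\ref{thm:NE}).
Every \WPS rule has this property.
The proof splits the game into one binary participation problem for each POT value and
applies the construction of \citet{ms} to each.
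The same splitting drives all of our efficiency bounds.

\begin{quote}
\textbf{\emph{Question 2: What is the exact price of keeping the minor setup costs
private?}}
\end{quote}

Our main result is that, for cross-monotone rules, the price is
\[
\kappa:=\frac{3e-1}{3e-2}=1.16247\ldots
\]
We prove that the egalitarian rule weighted by holding costs has PoS at most $\kappa$
for every nondecreasing submodular major setup cost (Theorem~\ref{thm:main}).
Under first-order interaction this rule is \WPSh, so $\kappa$ replaces $1.25$ for the
very same rule.
Conversely, every cross-monotone rule that ignores the minor setup costs has PoS at least
$\kappa$, already under first-order interaction (Theorem~\ref{thm:lower}).
Thus \WPSh is optimal in this class, and submodular costs cause no further loss.

\begin{quote}
\textbf{\emph{Question 3: How well can an arbitrary rule do when it sees neither holding
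costs nor minor setup costs?}}
\end{quote}

Under first-order interaction with $n\ge2$ retailers, the optimal PoS is
$1+\Theta(2^{-n})$.
We construct a rule, \PS, whose payments are nonnegative, cover the major setup cost
exactly, and depend only on how many retailers join each order.
Its PoS is below $1.25$ for every $n$, below $\kappa$ for every $n\ge3$, and below $1.0012$
for $n=10$ (Theorem~\ref{thm:parity}).
A lower bound of the same order holds for all rules with this information
(Theorem~\ref{thm:free-lower}).
These two theorems allow retailers to choose any POT interval.
With the truncated strategy sets used in \citep{luo}, even PoS~$1$ is attainable for
$n\ge3$ (Proposition~\ref{prop:trunc}).

The rules for Question~3 have a real drawback: they charge retailers for orders they skip.
The definition of a cost allocation rule in \citep{luo} permits this, but a small retailer
may end up worse off than on its own.
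We also claim neither payoff dominance nor efficient computation for the equilibrium of \PS.
Our answer to Question~2 has none of these limitations.

\subsection{Further Related Work}

\paragraph{Cross-Monotone Cost Sharing.}
\citet{ms} turn cross-monotone shares of a submodular cost into group-strategyproof
mechanisms by serving the largest set of agents who can all afford their shares.
They and \citet{rs} study the resulting welfare loss.
The shares we use are the weighted form of the egalitarian solution of \citet{dr},
that is, the lexicographically optimal base of \citet{fujishige}.
Their cross-monotonicity is known \citep{dutta,jv}.
Our contribution is the sharp bound on the loss they cause in the replenishment game.
For our lower bound, we order retailers by their shares as in
\citep[Proposition~6]{luo}, and use harmonically decreasing values as in the network
design example of \citet{anshelevich}.

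\paragraph{Redistribution Mechanisms.}
Charging each agent its marginal cost aligns incentives but generally unbalances the
budget, and alternating sums over a cube are a classical way to prove this \citep{walker}.
\citet{bailey} and \citet{cavallo} reduce the imbalance by transfers that do not depend
on the recipient's action.
\citet{gc} and \citet{moulin09} make it exponentially small in multi-unit allocation,
using alternating binomial coefficients.
Closest to Section~\ref{sec:free} is \citet{moulin10}, who implements efficient demands
for a convex technology in Nash equilibrium with a nearly balanced budget.
\PS borrows from these works but makes the opposite compromise.
It keeps the budget exact and puts the error into the incentives, while preserving an
exact potential \citep{monderer}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Joint Replenishment Model.}
Retailer $i\in N=\{1,\dots,n\}$ has demand rate $d_i>0$, holding cost rate $h_i>0$ and
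minor setup cost $K_i\ge0$. Let $H_i=\frac12h_id_i$.
For a vector $y$, we write $y(S)=\sum_{i\in S}y_i$.
An order placed by a set $S$ costs $F(S)+K(S)$.
The major setup cost $F$ is public, nondecreasing and submodular, with $F(\emptyset)=0$
and $F(\{i\})>0$ for all $i$.
First-order interaction is the case $F(S)=K_0$ for all $S\neq\emptyset$.

Fix a base period $B>0$, and call the elements of $\Lv=\{2^zB: z\in\mathbb Z\}$
\emph{levels}. All sums over $t$ range over $\Lv$.
A policy is a vector $T\in\Lv^N$ of replenishment intervals.
Let $T_{\min}=\min_iT_i$ and $S_t(T)=\{i:T_i\le t\}$.
The retailers who order at the odd multiples of $t$ are exactly those in $S_t(T)$, and
these times have frequency $1/(2t)$. Hence the system cost is
\[
C(T)=\sum_{i\in N}\Big(H_iT_i+\frac{K_i}{T_i}\Big)+\sum_t\frac{F(S_t(T))}{2t}.
\]
Under first-order interaction, the last sum is $K_0/T_{\min}$.

\paragraph{Optimal Centralized Policy.}
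Define
\[
v^t_i=2t^2H_i-K_i\qquad\text{and}\qquad g_t(S)=F(S)-v^t(S).
\]
Doubling $T_i$ from $t$ to $2t$ removes $i$ from $S_t$, changes no other $S_{t'}$, and adds
$v_i^t/(2t)$ to $H_iT_i+K_i/T_i$. Therefore, for any policies $T$ and $T'$,
\begin{equation}\label{eq:split}
C(T)-C(T')=\sum_t\frac{g_t(S_t(T))-g_t(S_t(T'))}{2t}.
\end{equation}
We use the following standard fact \citep{topkis}. Its short proof is in
Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:nest}
For $S\subseteq N$ and $y\in\mathbb R^N$, the function $F(R)-y(R)$ has a largest
minimizer over $R\subseteq S$, denoted $R(S,y)$.
If $S\subseteq S'$ and $y\le y'$, then every minimizer for $(S,y)$ is contained in $R(S',y')$.
\end{lemma}

Let $O_t=R(N,v^t)$. Monotonicity of $F$, and Lemma~\ref{lem:nest} with $S=\{i\}$, give
\begin{equation}\label{eq:O}
i\in O_t\ \Rightarrow\ v^t_i\ge0,\qquad\qquad v_i^t\ge F(\{i\})\ \Rightarrow\ i\in O_t.
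\end{equation}
The sets $O_t$ increase with $t$, are empty for small $t$, and equal $N$ for large $t$.
So $T^c_i=\min\{t:i\in O_t\}$ defines a policy with $S_t(T^c)=O_t$, which is an optimal POT
policy by~\eqref{eq:split}.
Put $Y_t=O_t\setminus O_{t/2}$.
Since $\sum_{t\ge\tau}1/(2t)=1/\tau$, we have
\begin{equation}\label{eq:ct}
C(T^c)=\sum_t\frac{c_t}{2t},\qquad\text{where }
c_t=2t^2H(Y_t)+2K(Y_t)+2\big(F(O_t)-F(O_{t/2})\big).
\end{equation}

\paragraph{Non-cooperative Game \citep{hswz,luo}.}
A cost allocation rule assigns to each instance and policy payments $x_i(T)\ge0$ that add
up to $\sum_tF(S_t(T))/(2t)$.
Retailer $i$ chooses $T_i\in\Lv$ to minimize $f_i(T)=H_iT_i+K_i/T_i+x_i(T)$.
In \citep{luo} this choice is truncated to
\[
\Gamma_i=\{t\in\Lv: v_i^t\ge0\text{ and }v_i^{t/2}\le F(\{i\})\}
=\Big\{t\in\Lv:\tfrac{K_i}{2H_i}\le t^2\le\tfrac{2(K_i+F(\{i\}))}{H_i}\Big\}.
\]
By~\eqref{eq:O}, $T_i^c\in\Gamma_i$.
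All results in Sections~\ref{sec:cm} and~\ref{sec:tight} hold both with and without
this truncation. It matters only in Section~\ref{sec:free}.

\paragraph{Nash Equilibrium and Efficiency.}
We consider pure Nash equilibria.
An equilibrium is \emph{payoff dominant} if no retailer has a lower cost in any other
equilibrium.
The PoS of a rule is the supremum, over instances, of the least equilibrium cost divided
by $C(T^c)$. It is infinite if some instance has no equilibrium.

\section{Cross-Monotone Sharing Rules}\label{sec:cm}

This section defines cross-monotone rules (Section~\ref{sec:cm-def}), describes the sets
of retailers they can sustain at each level (Section~\ref{sec:cm-prop}), and assembles
these sets into an equilibrium (Section~\ref{sec:cm-NE}).

\subsection{Introducing Cross-Monotone Rules}\label{sec:cm-def}

\begin{definition}
A rule is \emph{cross-monotone} if, for each instance, there are shares $\xi_i(S)\ge0$
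for $i\in S\subseteq N$ such that $\sum_{i\in S}\xi_i(S)=F(S)$,
\[
\xi_i(S')\le\xi_i(S)\ \text{ whenever } i\in S\subseteq S',\qquad\text{and}\qquad
x_i(T)=\sum_{t\ge T_i}\frac{\xi_i(S_t(T))}{2t}.
\]
\end{definition}

A \WPS rule has $\xi_i(S)=K_0w_i/w(S)$ for weights $w\ge0$, with equal shares when
$w(S)=0$. It is therefore cross-monotone. The rule \WPSh takes $w=H$.

Since $H_iT_i=\sum_{t<T_i}tH_i$, each retailer's cost also splits over the levels:
\begin{equation}\label{eq:fi}
f_i(T)=\sum_{t<T_i}\frac{2t^2H_i}{2t}+\sum_{t\ge T_i}\frac{K_i+\xi_i(S_t(T))}{2t}.
\end{equation}
Thus $v_i^t$ is the largest share that retailer $i$ is willing to pay at level $t$.

\subsection{Structural Properties}\label{sec:cm-prop}

Call a set $S$ \emph{affordable at level $t$} if $\xi_i(S)\le v_i^t$ for all $i\in S$.
By cross-monotonicity, a union of affordable sets is affordable.
Let $A_t$ be the largest affordable set.

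\begin{lemma}\label{lem:afford}
For any cross-monotone rule and any level $t$:
\begin{enumerate}
\item $i\in A_t$ if and only if $\xi_i(A_t\cup\{i\})\le v_i^t$;
\item $F(A_t)-F(R)\le v^t(A_t\setminus R)$ for every $R\subseteq A_t$, and $A_t\subseteq O_t$;
\item $S_t(T)\subseteq A_t$ for every Nash equilibrium $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forward direction is the definition.
Conversely, the inequality and cross-monotonicity make $A_t\cup\{i\}$ affordable.

(2) Cross-monotonicity gives $\sum_{i\in R}\xi_i(A_t)\le F(R)$. Hence
$F(A_t)-F(R)\le\sum_{i\in A_t\setminus R}\xi_i(A_t)\le v^t(A_t\setminus R)$.
So $A_t$ minimizes $g_t$ among its own subsets, and Lemma~\ref{lem:nest} yields
$A_t\subseteq O_t$.

(3) Let $i\in S_t(T)$ and $\tau=T_i\le t$.
If $\xi_i(S_\tau(T))>v_i^\tau$, then by~\eqref{eq:fi} retailer $i$ gains by doubling.
This move is available in the truncated game as well, because
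$v_i^\tau<\xi_i(S_\tau(T))\le F(\{i\})$ and $v_i^{2\tau}\ge v_i^\tau$.
Hence $\xi_i(S_t(T))\le\xi_i(S_\tau(T))\le v_i^\tau\le v_i^t$, and $S_t(T)$ is affordable.
\qed
\end{proof}

\subsection{Payoff Dominant Nash Equilibrium}\label{sec:cm-NE}

The sets $A_t$ increase with $t$.
They are empty for small $t$, since $A_t\subseteq O_t$, and they equal $N$ for large $t$.
So $T_i^\xi=\min\{t:i\in A_t\}$ defines a policy with $S_t(T^\xi)=A_t$.
The next theorem extends \citep[Theorem~1]{luo}.

\begin{theorem}\label{thm:NE}
For any cross-monotone rule, $T^\xi$ is a payoff dominant Nash equilibrium.
It can be computed from $n$ share vectors $\xi(S)$ with $O(n^2)$ further arithmetic and
rounding operations.
\end{theorem}

The reason is that, against $T^\xi_{-i}$, retailer $i$ takes the cheaper of its two options
at every level at once. The proof is in Appendix~\ref{app:cm}.

\section{Developing an Optimal Rule for Private Minor Setup Costs}\label{sec:tight}

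We now extend \WPSh to submodular costs (Section~\ref{sec:ES}), bound its PoS by $\kappa$
(Section~\ref{sec:upper}), and prove that no cross-monotone rule with the same information
does better (Section~\ref{sec:lower}).

\subsection{\ESh: Egalitarian Sharing by Holding Costs}\label{sec:ES}

The rule \ESh charges each retailer the smallest rate per unit of $H_i$ at which it
belongs to a most profitable subgroup:
\[
\xi_i(S)=H_i\cdot\min\{\rho\ge0: i\in R(S,\rho H)\}.
\]
These are the weighted egalitarian shares of \citep{dr,fujishige}.
They depend only on $F$ and $H$, and can be computed in polynomial time by submodular
function minimization.
For completeness, Appendix~\ref{app:tight} proves the known properties we need.

\begin{lemma}\label{lem:ES}
\ESh is a well-defined cross-monotone rule. For $i\in S$ and $\rho\ge0$, we have
$\xi_i(S)\le\rho H_i$ if and only if $i\in R(S,\rho H)$.
Under first-order interaction, \ESh coincides with \WPSh.
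\end{lemma}

\subsection{Tight Price of Stability}\label{sec:upper}

\begin{theorem}\label{thm:main}
For every nondecreasing submodular major setup cost, the payoff dominant equilibrium of
\ESh satisfies $C(T^\xi)\le\kappa\,C(T^c)$, where $\kappa=\frac{3e-1}{3e-2}$.
In particular, the PoS of \WPSh is at most $\kappa$.
\end{theorem}

The bound $1.25$ in \citep{luo} allows all retailers to double their intervals when
doubling is most wasteful.
This cannot happen, since many retailers who value a level highly could afford it together.
We turn this observation into a tail bound on the values of the retailers who leave a
level, and then integrate the tail bound.

Fix a level $t$ and use the following notation:
\begin{gather*}
P=O_{t/2},\qquad A=A_t,\qquad O=O_t,\qquad D=O\setminus A,\\
\mu=2t^2H,\qquad v=v^t=\mu-K,\qquad M=F(A)-F(P),\qquad \Delta=F(O)-F(A).
\end{gather*}
Lemma~\ref{lem:afford}(2) gives $A\subseteq O$ and
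\begin{equation}\label{eq:core}
F(A)-F(R)\le\mu(A\setminus R)\qquad\text{for all }R\subseteq A.
\end{equation}
Our first lemma shows that $T^c\le T^\xi\le2T^c$, as Luo and Wang showed for \WPSh.

\begin{lemma}\label{lem:sandwich}
Under \ESh, we have $R(P,\mu/4)=P$ and $P\subseteq A$.
\end{lemma}

\begin{proof}
Note that $v^{t/2}=\mu/4-K$.
As $P$ minimizes $g_{t/2}$, every $R\subseteq P$ satisfies
$F(P)-F(R)\le v^{t/2}(P\setminus R)\le\mu(P\setminus R)/4$. Thus $R(P,\mu/4)=P$.
For $i\in P$, Lemma~\ref{lem:ES} now gives $\xi_i(P)\le\mu_i/4$, while \eqref{eq:O} gives
$K_i\le\mu_i/4$.
So $\xi_i(P)\le\mu_i-K_i$, and $P$ is affordable at level $t$.
\qed
\end{proof}

For $\theta\in[0,1]$, let $X_\theta=\{i\in D: v_i\ge\theta\mu_i\}$.

\begin{lemma}[Tail Bound]\label{lem:tail}
For every $\theta\in[\frac14,1]$, we have
$\theta\,\mu(X_\theta)\le\Delta+(1-\theta)M$.
\end{lemma}

\begin{proof}
Let $Q=R(A\cup X_\theta,\theta\mu)$.
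Then $R(Q,\theta\mu)=Q$, so $\xi_i(Q)\le\theta\mu_i$ for all $i\in Q$ by Lemma~\ref{lem:ES}.
We claim that $A\cup Q$ is affordable.
For $i\in A$, we have $\xi_i(A\cup Q)\le\xi_i(A)\le v_i$.
For $i\in Q\setminus A\subseteq X_\theta$, we have
$\xi_i(A\cup Q)\le\xi_i(Q)\le\theta\mu_i\le v_i$.
The maximality of $A$ therefore forces $Q\subseteq A$.
Since $\theta\ge\frac14$, Lemmas~\ref{lem:nest} and~\ref{lem:sandwich} also give $P\subseteq Q$.

By the definition of $Q$,
\[
F(Q)-\theta\mu(Q)\le F(A\cup X_\theta)-\theta\mu(A)-\theta\mu(X_\theta).
\]
Rearranging, and using $F(A\cup X_\theta)\le F(O)$, then \eqref{eq:core}, then
$F(Q)\ge F(P)$, we obtain
\begin{align*}
\theta\mu(X_\theta)&\le\Delta+F(A)-F(Q)-\theta\mu(A\setminus Q)\\
&\le\Delta+(1-\theta)\big(F(A)-F(Q)\big)\ \le\ \Delta+(1-\theta)M.
\end{align*}
\qed
\end{proof}

The loss at level $t$ is $L_t=g_t(A)-g_t(O)=v(D)-\Delta$.
We charge it to the term $c_t$ in~\eqref{eq:ct}.

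\begin{lemma}\label{lem:level}
Under \ESh, we have $(3e-2)L_t\le c_t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:O}, $0\le v_i\le\mu_i$ for $i\in D$. Hence
$v(D)=\int_0^1\mu(X_\theta)\,d\theta$.
We bound the integrand by $\mu(D)$ on $[0,1/e]$.
As $1/e>1/4$, we may use Lemma~\ref{lem:tail} on $[1/e,1]$. This gives
\[
v(D)\le\frac{\mu(D)}e+\int_{1/e}^1\frac{\Delta+(1-\theta)M}{\theta}\,d\theta
=\frac{\mu(D)}e+\Delta+\frac Me,
\]
that is,
\begin{equation}\label{eq:eL}
eL_t\le\mu(D)+M.
\end{equation}
The set $Y_t$ is the disjoint union of $A\setminus P$ and $D$.
By~\eqref{eq:core}, $\mu(A\setminus P)\ge M$.
Moreover, $K(Y_t)\ge K(D)=\mu(D)-v(D)=\mu(D)-L_t-\Delta$. Therefore
\begin{align*}
c_t&=\mu(Y_t)+2K(Y_t)+2(M+\Delta)\\
&\ge M+\mu(D)+2\big(\mu(D)-L_t-\Delta\big)+2(M+\Delta)\\
&=3\big(\mu(D)+M\big)-2L_t\ \overset{\eqref{eq:eL}}{\ge}\ (3e-2)L_t.
\end{align*}
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
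By \eqref{eq:split}, Lemma~\ref{lem:level} and \eqref{eq:ct},
\[
C(T^\xi)-C(T^c)=\sum_t\frac{L_t}{2t}\le\frac1{3e-2}\sum_t\frac{c_t}{2t}
=\frac{C(T^c)}{3e-2}.
\]
Theorem~\ref{thm:NE} and Lemma~\ref{lem:ES} complete the proof.
\qed
\end{proof}

\subsection{Matching Lower Bound}\label{sec:lower}

The tail bound is tight when values decrease harmonically.
If the shares are fixed before the $K_i$ are known, such values can always be arranged.

\begin{theorem}\label{thm:lower}
Every cross-monotone rule whose shares do not depend on $K_1,\dots,K_n$ has PoS at least
$\kappa$, even under first-order interaction with identical $h_i$ and identical $d_i$.
Hence the PoS of both \WPSh and \ESh is exactly $\kappa$.
\end{theorem}

\begin{proof}
Measure time so that $B=1$.
Let $n\ge3$, $m=\lceil n/e\rceil$, $K_0=m$, and $h_i=d_i=1$, so that $H_i=\frac12$.
These data determine the shares.
Write $[j]=\{1,\dots,j\}$.
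Working down from $j=n$, relabel the retailers so that $j$ has a largest share in $[j]$.
Then $\xi_j([j])\ge m/j$.
Now set $K_j=0$ for $j\le m$ and $K_j=1-\frac m{j+1}$ for $j>m$.
At level $1$, this gives $v^1_j=1$ for $j\le m$ and $v_j^1=\frac m{j+1}$ for $j>m$.

If the largest element $j$ of a set $S$ exceeds $m$, then
$\xi_j(S)\ge\xi_j([j])\ge m/j>v_j^1$, so $S$ is not affordable at level~$1$.
By Lemma~\ref{lem:afford}(3), every equilibrium $T$ has $S_1(T)\subseteq[m]$, and hence
$g_1(S_1(T))\ge0$.
On the other hand, $g_1(O_1)\le g_1(N)=-\Lambda$, where
$\Lambda=\sum_{j=m+1}^n\frac m{j+1}$.
With $T'=T^c$, all terms of~\eqref{eq:split} are nonnegative, so
$C(T)-C(T^c)\ge\Lambda/2$.
Comparing with the policy $(1,\dots,1)$ gives
$C(T^c)\le\frac n2+m+(n-m-\Lambda)=\frac{3n}2-\Lambda$. Thus
\[
\frac{C(T)}{C(T^c)}\ge1+\frac{\Lambda}{3n-2\Lambda}.
\]
As $n\to\infty$, we have $\Lambda/n\to1/e$, and the right side tends to $\kappa$.
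\qed
\end{proof}

\section{Coordination Without Private Information}\label{sec:free}

Throughout this section, we assume first-order interaction and $n\ge2$.
A rule is \emph{oblivious} if its payments depend on none of the $h_i$ and none of the $K_i$.
They may depend in any way on $n$, $K_0$, $B$, the demand rates and the policy $T$.
We give a nearly efficient oblivious rule (Section~\ref{sec:parity}) and a lower bound of
the same order (Section~\ref{sec:free-lower}), both with strategy sets $\Lv$.
We then turn to truncated strategy sets (Section~\ref{sec:trunc}). Let
\[
\eps=\frac{n-1}{n\,2^{n-1}}.
\]
Since $n-1\le2^{n-2}$, we have $2^{-n}\le\eps\le\frac1{2n}\le\frac14$.

\subsection{\PS: A Nearly Efficient Oblivious Rule}\label{sec:parity}

Suppose that, for an order with $k\ge1$ participants, each participant pays $a_kK_0$ and each
of the other $n-k$ retailers pays $b_kK_0$. Put $b_0=0$.
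The extra payment for joining as the $k$-th participant is then $p_kK_0$, where
$p_k=a_k-b_{k-1}$.
Doubling $T_i$ from $t$ to $2t$, when $|S_t(T)|=k$, changes $f_i$ by
\begin{equation}\label{eq:price}
\frac{v_i^t-p_kK_0}{2t}.
\end{equation}
Private and social incentives would agree if $p_1=1$ and $p_k=0$ for $k\ge2$.
Budget balance rules this out, but it allows every $p_k$ to be within $\eps$ of its ideal value.

\begin{definition}
Let $\sigma_k=\sum_{j=k}^{n-1}\binom{n-1}j$, so that $\sigma_n=0$.
The rule \PS is given by $a_1=1-\eps$ and
\[
a_k=\frac1n-\frac{(-1)^k\eps\sigma_k}{\binom{n-1}{k-1}}\quad(2\le k\le n),\qquad\qquad
b_k=\frac1n+\frac{(-1)^k\eps\sigma_k}{\binom{n-1}{k}}\quad(1\le k\le n-1).
\]
\end{definition}

For example, let $n=3$.
A retailer ordering alone pays $\frac56K_0$, and the other two pay $\frac1{12}K_0$ each.
Two retailers ordering together pay $\frac14K_0$ each, and the third pays $\frac12K_0$.
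An order by all three is split equally.
The following lemma is verified in Appendix~\ref{app:parity}.

\begin{lemma}\label{lem:parity}
Under \PS, all payments are nonnegative, and the payments for each order add up to $K_0$.
Moreover, $p_1=1-\eps$ and $p_k=(-1)^k\eps$ for $2\le k\le n$.
\end{lemma}

Consequently $q_k:=p_1+\dots+p_k$ equals $1-\eps$ for odd $k$ and $1$ for even $k\ge2$,
while $q_0=0$. The game therefore has a potential that is very close to the system cost.

\begin{theorem}\label{thm:parity}
Under \PS, a Nash equilibrium always exists, and the PoS with $n$ retailers is at most
\[
1+\frac{2\eps}{3(1-\eps)}\ \le\ 1+\frac43\,2^{-n}.
\]
The left side equals $11/9<1.25$ for $n=2$ and is at most $17/15<\kappa$ for $n\ge3$.
\end{theorem}

\begin{proof}
Define $\Phi(T)=\Phi_1(T)+\Phi_2(T)$, where
\[
\Phi_1(T)=\sum_{i\in N}H_iT_i,\qquad
\Phi_2(T)=\sum_{i\in N}\frac{K_i}{T_i}+K_0\sum_t\frac{q_{|S_t(T)|}}{2t}.
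\]
A doubling changes $\Phi$ by the amount~\eqref{eq:price}.
Every unilateral deviation is a sequence of doublings or of their reversals, so $\Phi$ is
an exact potential. Since $1-\eps\le q_k\le1$ for $k\ge1$,
\begin{equation}\label{eq:Phi}
\Phi(T)\le C(T)\le\Phi(T)+\frac{\eps K_0}{T_{\min}}
\qquad\text{and}\qquad\Phi_2(T)\ge\frac{(1-\eps)K_0}{T_{\min}}.
\end{equation}
A bound on $\Phi$ thus bounds every $T_i$ from above and away from zero.
So $\Phi$ has a minimizer $T^*$, which is a Nash equilibrium.

Doubling all intervals doubles $\Phi_1$ and halves $\Phi_2$.
Hence $\Phi(2T^*)\ge\Phi(T^*)$ gives $\Phi_2(T^*)\le2\Phi_1(T^*)$, that is,
$\Phi_2(T^*)\le\frac23\Phi(T^*)$. By~\eqref{eq:Phi},
\[
C(T^*)\le\Phi(T^*)+\frac{\eps}{1-\eps}\Phi_2(T^*)
\le\Big(1+\frac{2\eps}{3(1-\eps)}\Big)\Phi(T^*),
\]
and $\Phi(T^*)\le\Phi(T^c)\le C(T^c)$.
Finally, $\frac{\eps}{1-\eps}=\frac{n-1}{n2^{n-1}-(n-1)}\le2^{1-n}$ because $n-1\le2^{n-1}$.
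The numerical values follow from $\eps=\frac14$ for $n=2$ and $\eps\le\frac16$ for $n\ge3$.
\qed
\end{proof}

\subsection{Lower Bound for All Oblivious Rules}\label{sec:free-lower}

The loss of \PS is optimal up to a constant factor, even among rules that are asymmetric
or do not charge order by order.

\begin{theorem}\label{thm:free-lower}
With $n$ retailers, every oblivious rule has PoS at least
$1+\eps/6\ge1+\frac162^{-n}$.
\end{theorem}

An alternating sum over the policies in $\{B,2B\}^N$ shows that some retailer faces an extra
payment that is off by at least $\eps K_0$.
We then build an instance in which this error destabilizes the optimal policy, while every
other policy is more expensive by a fixed margin.
The proof is in Appendix~\ref{app:free-lower}.

\subsection{Truncated Strategy Sets}\label{sec:trunc}

If retailer $i$ is confined to $\Gamma_i$, it cannot join a level at which $v^t_i<0$.
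A negative price $p_k$ is then harmless, and the remaining loss disappears.

\begin{proposition}\label{prop:trunc}
Let $n\ge3$ and let the strategy sets be $\Gamma_i$. Consider the oblivious rule with
\[
a_1=1,\quad b_1=0,\qquad a_2=0,\quad b_2=\tfrac1{n-2},\qquad a_k=b_k=\tfrac1n\quad(k\ge3).
\]
Then $T^c$ is a Nash equilibrium, so the PoS is $1$.
\end{proposition}

The proof is in Appendix~\ref{app:trunc}.
This is the best possible value in the model exactly as stated in \citep{luo}.
However, it relies on $\Gamma_i$ to forbid deviations that this rule could make profitable,
and a designer who does not know $K_i/H_i$ cannot enforce that restriction.
We therefore regard Theorem~\ref{thm:parity} as the more meaningful guarantee.

\section{Conclusion}

For cross-monotone rules, private minor setup costs lead to a PoS of exactly
$(3e-1)/(3e-2)$, under first-order interaction and under submodular setup costs alike.
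If retailers can be charged for orders they skip, the optimal PoS under first-order
interaction is $1+\Theta(2^{-n})$, even when holding costs are private too.
Our results do not cover rules that charge only participants but are not cross-monotone.
In particular, we do not know whether such a rule can be oblivious and have constant PoS.
It is also open whether an analogue of \PS exists for submodular setup costs.

\newpage
\appendix
\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:nest}}

\begin{proof}
Let $R$ and $R'$ be minimizers for $(S,y)$ and $(S',y')$, respectively.
Submodularity and the optimality of $R$ give
\[
F(R\cup R')-F(R')\le F(R)-F(R\cap R')\le y(R\setminus R')\le y'(R\setminus R').
\]
So $R\cup R'$ is a minimizer for $(S',y')$.
Taking $(S,y)=(S',y')$ shows that a largest minimizer exists.
Taking $R'=R(S',y')$ then shows that $R\subseteq R'$.
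\qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:cm}}\label{app:cm}

\subsection{Proof of Theorem~\ref{thm:NE}}

\begin{proof}
Lemma~\ref{lem:afford}(1), applied at $\tau=T^\xi_i$ and at $\tau/2$, gives $v_i^\tau\ge0$
and $v_i^{\tau/2}<F(\{i\})$. So $T_i^\xi\in\Gamma_i$.
By the same lemma and~\eqref{eq:fi},
\begin{equation}\label{eq:min}
f_i(T^\xi)=\sum_t\frac{\min\{2t^2H_i,\ K_i+\xi_i(A_t\cup\{i\})\}}{2t}.
\end{equation}
Let $T$ be any policy with $S_t(T)\subseteq A_t\cup\{i\}$ for all $t$.
By cross-monotonicity, each term of~\eqref{eq:fi} is at least the corresponding term
of~\eqref{eq:min}, so $f_i(T)\ge f_i(T^\xi)$.
This applies to every deviation of $i$ from $T^\xi$, so $T^\xi$ is an equilibrium.
By Lemma~\ref{lem:afford}(3), it also applies to every equilibrium, so $T^\xi$ is payoff
dominant.

To compute $T^\xi$, set $Z_n=N$. For $k=n,\dots,1$, let $i_k\in Z_k$ maximize
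$(K_i+\xi_i(Z_k))/H_i$, let $\tau_k$ be the least level $t$ for which $2t^2$ is at least
this (positive) maximum, and put $Z_{k-1}=Z_k\setminus\{i_k\}$.
Then $Z_k$ is affordable at level $t$ exactly when $t\ge\tau_k$.
If $A_t\subseteq Z_k$ and $t<\tau_k$, then $\xi_{i_k}(Z_k)>v^t_{i_k}$, so $i_k\notin A_t$ by
cross-monotonicity, and $A_t\subseteq Z_{k-1}$.
By induction, $A_t$ is the largest $Z_k$ with $\tau_k\le t$, or is empty if there is none.
Hence $T^\xi_{i_j}=\min_{k\ge j}\tau_k$.
\qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:tight}}\label{app:tight}

\subsection{Proof of Lemma~\ref{lem:ES}}

\begin{proof}
Fix $S\ne\emptyset$ and let $\psi(\rho)=\min_{R\subseteq S}(F(R)-\rho H(R))$.
This function is continuous and piecewise linear, with $\psi(0)=0$.
For small $\delta>0$, the minimizers at $\rho+\delta$ are those minimizers at $\rho$ that
maximize $H(R)$. Since all $H_i>0$, the only such set is $R(S,\rho H)$.
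So $R(S,\rho H)$ is right-continuous in $\rho$, and $\psi$ has right derivative
$-H(R(S,\rho H))$.
By Lemma~\ref{lem:nest}, $R(S,\rho H)$ increases with $\rho$, and it equals $S$ for large $\rho$.
Hence $\rho_i=\min\{\rho\ge0:i\in R(S,\rho H)\}$ exists, and $i\in R(S,\rho H)$ exactly when
$\rho\ge\rho_i$.

For large $\rho$,
\[
F(S)-\rho H(S)=\psi(\rho)=-\int_0^\rho H(R(S,rH))\,dr=-\sum_{i\in S}H_i(\rho-\rho_i),
\]
so the shares $H_i\rho_i$ add up to $F(S)$.
They are cross-monotone because $R(S,\rho H)\subseteq R(S',\rho H)$ for $S\subseteq S'$.
Under first-order interaction, $R(S,\rho H)$ is $S$ if $\rho\ge K_0/H(S)$ and is empty
otherwise. Thus $\xi_i(S)=K_0H_i/H(S)$.
\qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:free}}

\subsection{Proof of Lemma~\ref{lem:parity}}\label{app:parity}

\begin{proof}
We have $\eps\sigma_k\le\eps2^{n-1}=\frac{n-1}n$, and $\binom{n-1}j\ge n-1$ for
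$1\le j\le n-2$.
Hence $b_k\ge0$ for $1\le k\le n-2$ and $a_k\ge0$ for $2\le k\le n-1$.
The remaining coefficients are $a_1=1-\eps$, $a_n=\frac1n$ and $b_{n-1}=\frac1n\pm\eps$,
which are nonnegative since $\eps\le\frac1{2n}$.

For an order with one participant, $\sigma_1=2^{n-1}-1$ gives
\[
a_1+(n-1)b_1=1-\eps+\frac{n-1}n-\eps(2^{n-1}-1)=1.
\]
For $2\le k\le n-1$, the identity
$k/\binom{n-1}{k-1}=n/\binom nk=(n-k)/\binom{n-1}k$ gives $ka_k+(n-k)b_k=1$.
Also $na_n=1$.

Finally, $p_1=a_1=1-\eps$, and for $2\le k\le n$,
\[
p_k=a_k-b_{k-1}=(-1)^k\eps\,\frac{\sigma_{k-1}-\sigma_k}{\binom{n-1}{k-1}}=(-1)^k\eps.
\]
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free-lower}}\label{app:free-lower}

\begin{proof}
Measure time so that $B=1$, and let $K_0=1$ and $d_i=2$, so that $H_i=h_i$.
The payments $x_i(T)$ are now fixed, and we remain free to choose the $H_i$ and $K_i$.
For $S\subseteq N$, let $T^S$ be the policy with interval $1$ on $S$ and interval $2$ elsewhere.
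For $i\in S$, put $\pi_i(S)=2\big(x_i(T^S)-x_i(T^{S\setminus\{i\}})\big)$.
The total payment at $T^S$ is $1$ if $S\ne\emptyset$ and $\frac12$ if $S=\emptyset$.
Therefore
\[
\sum_{i\in N}\sum_{S\ni i}(-1)^{|S|}\pi_i(S)
=2\sum_{S\subseteq N}(-1)^{|S|}\sum_{i\in N}x_i(T^S)=-1.
\]
Let $\delta_i(S)=\pi_i(S)-1$ if $|S|=1$, and $\delta_i(S)=\pi_i(S)$ otherwise.
The $n2^{n-1}$ numbers $(-1)^{|S|}\delta_i(S)$ add up to $n-1$, so one of them is at least $\eps$.
For that pair $(i,S)$, one of the following holds:
\begin{enumerate}
\item[(a)] $|S|$ is even and $\pi_i(S)\ge\eps$;
\item[(b)] $|S|\ge3$ is odd and $\pi_i(S)\le-\eps$;
\item[(c)] $S=\{i\}$ and $\pi_i(S)\le1-\eps$.
\end{enumerate}
Fix $\eta\in(0,\eps)$. We use two types of small retailers, and call $H_jT_j+K_j/T_j$ the
\emph{own cost} of retailer $j$.
A \emph{fast} retailer has $(H_j,K_j)=(2\eta/3,\eta/3)$.
Its own cost is $\eta$ at intervals $\frac12$ and $1$, is $3\eta/2$ at interval $2$, and is at
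least $3\eta/2$ at all other levels.
A \emph{slow} retailer has $(H_j,K_j)=(\eta/2,2\eta)$.
Its own cost is $2\eta$ at interval $2$, is $5\eta/2$ at interval $1$, and is at least $5\eta/2$
at all other levels.

In each case we construct an instance and a set $Z$ such that
\begin{equation}\label{eq:goal}
T^Z\text{ is not an equilibrium},\qquad C(T^Z)\le3,\qquad
C(T)\ge C(T^Z)+\eta/2\ \text{ for all }T\ne T^Z.
\end{equation}
Then $T^Z$ is optimal and every equilibrium costs at least $(1+\eta/6)C(T^Z)$.
Letting $\eta\to\eps$ proves the theorem.

\emph{Cases (a) and (b).}
Let $Z=S$ in case (a) and $Z=S\setminus\{i\}$ in case (b).
Pick $r\in S\setminus\{i\}$ and set $(H_r,K_r)=(1,0)$.
Make the other members of $Z$ fast and all retailers outside $Z$ slow.
In case (a), retailer $i$ is fast, and doubling changes its cost by $(\eta-\pi_i(S))/2<0$.
In case (b), it is slow, and halving changes its cost by $(\eta+\pi_i(S))/2<0$.
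So $T^Z$ is not an equilibrium. Moreover, $C(T^Z)\le2+2\eta(n-1)\le3$, since $\eta<\frac1{2n}$.

The system cost is $T_r+1/T_{\min}$ plus the own costs of the small retailers, and $T^Z$
minimizes each of these own costs.
Let $T\ne T^Z$.
If $T_r=T_{\min}=1$, then some fast retailer has interval at least $2$ or some slow retailer has
interval other than $2$, which adds at least $\eta/2$.
Otherwise $T_r+1/T_{\min}\ge\frac52$, compared with $2$ at $T^Z$.
This proves~\eqref{eq:goal}.

\emph{Case (c).}
Let $Z=\emptyset$, set $(H_i,K_i)=(\frac{1-\eta}2,0)$, and make all other retailers slow.
Halving changes the cost of $i$ by $(\pi_i(S)-(1-\eta))/2<0$, so $T^Z$ is not an equilibrium.
At $T^Z$ we have $H_iT_i+1/T_{\min}=\frac32-\eta$, so $C(T^Z)\le\frac32+2\eta(n-1)\le3$.

Again $T^Z$ minimizes the own cost of each slow retailer. Let $T\ne T^Z$.
If $T_i=T_{\min}=2$, then some slow retailer adds at least $\eta/2$.
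If $T_{\min}\le1$, then
$H_iT_i+1/T_{\min}\ge H_iT_{\min}+1/T_{\min}\ge\frac32-\frac\eta2$.
Otherwise $T_i\ge4$, and $H_iT_i\ge2(1-\eta)\ge\frac32-\frac\eta2$ because $\eta<\frac14$.
This proves~\eqref{eq:goal}.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trunc}}\label{app:trunc}

\begin{proof}
The payments are nonnegative and add up to $K_0$ for each order.
The prices are $p_1=1$, $p_2=0$, $p_3=\frac1n-\frac1{n-2}<0$, and $p_k=0$ for $k\ge4$.
Recall that $T_i^c\in\Gamma_i$ for all $i$.
A deviation of retailer $i$ from $T^c$ makes it leave, or join, the sets $O_t$ at some levels.
By~\eqref{eq:price}, the change in $f_i$ is a sum of one term per affected level.
We show that each term is nonnegative.

Leaving $O_t$ contributes $(v_i^t-p_{|O_t|}K_0)/(2t)$.
If $O_t=\{i\}$, then $v_i^t\ge K_0$ because $g_t(O_t)\le g_t(\emptyset)$.
If $|O_t|\ge2$, then $v_i^t\ge0\ge p_{|O_t|}K_0$ by~\eqref{eq:O}.

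Now suppose that $i\notin O_t$ joins level $t$.
Its new interval lies in $\Gamma_i$ and is at most $t$, so $v_i^t\ge0$.
If $O_t$ were nonempty, $O_t\cup\{i\}$ would be a larger minimizer of $g_t$.
So $O_t=\emptyset$, and the term is $(K_0-v_i^t)/(2t)$, which is positive by~\eqref{eq:O}.
\qed
\end{proof}

\end{document}
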